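\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{property}{Property}
\newtheorem{proposition}{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\rev}[1]{\overline{#1}}

\title{\textbf{A Short Proof of Minor-Universality for Graphs on Surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Gavoille and Hilaire proved that the $n$-vertex graphs embeddable on a surface of Euler genus $g\ge1$ are all minors of one graph with $O(g^2(n+g)^2)$ vertices embedded on that surface. We give a short and self-contained proof of their theorem, which also lowers the bound to $O(g(n+g)^2)$. The universal graph is a rectangular grid, slit and reglued to create the handles and cross-caps. The proof uses neither polygonal schemas nor the theorems on short canonical systems of loops on which the original one depends.

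  \paragraph{Keywords:} Minor, Universal Graphs, Surfaces, Block Interchanges
\end{abstract}

\section{Introduction}
\label{sec:intro}

A universal graph lets one replace a whole family of graphs by a single object. A graph is \emph{minor-universal} for a family if each member of the family is one of its minors. The classical example is the $(2n\times2n)$-grid, shown by Robertson, Seymour and Thomas~\cite{RST94} to be minor-universal for the $n$-vertex planar graphs. It is useful because it is both small and planar. Gavoille and Hilaire~\cite[Theorem~1]{GH23} found a counterpart on every surface of Euler genus $g\ge1$, with $O(g^2(n+g)^2)$ vertices.

\paragraph{Our results.}

We give a simpler proof of the theorem of Gavoille and Hilaire, and save a factor $g$ along the way.

\begin{theorem}\label{th:main}
  Let $\Sigma$ be a surface of Euler genus $g\ge1$, orientable or not, and let $n\ge1$. Some graph with $O(g(n+g)^2)$ vertices embedded on $\Sigma$ is minor-universal for the $n$-vertex graphs embeddable on $\Sigma$.
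\end{theorem}

The hidden constant is absolute, and the graph is explicit and has maximum degree~$4$. The proof needs only textbook tools: the classification of surfaces, the Euler characteristic, and Menger's Theorem.

\paragraph{Connection with Graph Minor Theory.}

The result of~\cite{GH23} was used by Thilikos and Wiederrecht~\cite{TW26}, and by Gorsky, Seweryn and Wiederrecht~\cite{GSW25}, to obtain explicit bounds in the Graph Minor Structure Theorem. Those applications use the shape of the universal graph as well as its size. Our graph has a different shape, and we do not revisit them.

\paragraph{Related results.}

The proof in~\cite{GH23} has two parts. The surface is first cut into a polygon along a canonical system of loops, each loop crossing each edge $O(1)$ times. Such a system is supplied by a theorem of Lazarus, Pocchiola, Vegter and Verroust~\cite{LPVV01} for orientable surfaces, and by a considerably harder theorem of Fuladi, Hubard and de~Mesmay~\cite{FHdM24} for non-orientable ones. The graph in the polygon is then made outerplanar, by blowing up trees, splitting their roots and swapping subgraphs between twin sides, and is finally placed in a half-grid. We need neither theorem, and we have no twin sides to keep consistent.

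Several of our ingredients have appeared before. The two ways of cutting in Claim~\ref{cl:cut} are the classical ones behind the classification of surfaces~\cite{Brahana21}, and behind its algorithmic versions~\cite{VY90,LPVV01}. Sorting by block interchanges and by reversals was studied by Christie~\cite{Christie96} and by Hannenhalli and Pevzner~\cite{HP99}. For the topological meaning of reversals see~\cite{HR14}, and in particular~\cite{FHdM24}, where each reversal is drawn as a cross-cap. Short orienting curves (Claim~\ref{cl:orient}) are due to Matou\v{s}ek, Sedgwick, Tancer and Wagner~\cite{MSTW16}, and are used in~\cite{FHdM24} as well. We reprove their existence by a surgery in the spirit of Lickorish~\cite{Lickorish62}. Lastly, the walk around a spanning tree is also in~\cite{GH23}, and Claim~\ref{cl:comb} is a variant of the grid drawings of~\cite{RST94,GH23}.

\paragraph{Discussion and technical issues.}

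Walking around a spanning tree lists the half-edges of a graph in an order where the \emph{vertices} do not cross. We send one path per half-edge down a long grid, and permute the paths on the way until the \emph{edges} do not cross. The vertices can then be formed at the top of the grid, and the edges at the bottom. A handle interchanges two blocks of paths, and a cross-cap reverses one block. The number of paths never changes, so each handle or cross-cap costs only $O((n+g)^2)$ vertices.

The one delicate point is that the sequence of handles and cross-caps has to be fixed before the graph is known. On a non-orientable surface, we achieve this by first adding to the graph a cycle whose complement is orientable.

\paragraph{Organization of the paper.}

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:main} describes the universal graph and derives Theorem~\ref{th:main} from two lemmas, one topological and one about grids. Section~\ref{sec:proofs} proves them.

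\section{Preliminaries}
\label{sec:prelim}

The graphs in Theorem~\ref{th:main} are simple. Auxiliary graphs may have loops and parallel edges. All curves and embeddings are piecewise linear.

\paragraph{Surfaces.}

Throughout, $\Sigma$ is a compact connected surface without boundary, of Euler genus $g\ge1$. By the classification of surfaces (see~\cite{MT01}), it is a sphere with $c$ cross-caps and $h$ handles, where
\[
  g=c+2h \qquad\text{and}\qquad c\in\{0,1,2\}.
\]
We keep this meaning for $c$ and $h$. The surface is orientable if $c=0$. Otherwise it is non-orientable, and is also a sphere with $g$ cross-caps. A graph embedded on $\Sigma$ with $n\ge1$ vertices, $e$ edges and $f$ faces satisfies $n-e+f\ge2-g$, whether or not its faces are discs.

A connected surface of Euler genus $g'\ge0$ with $b$ boundary circles has Euler characteristic $\chi=2-g'-b$. If it is orientable, then $g'$ is even. Hence $\chi\equiv b\pmod 2$ for every compact orientable surface, connected or not. An \emph{arc} is a simple path that meets the boundary exactly in its two ends. Cutting along an arc increases $\chi$ by one.

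\paragraph{Words.}

A word is \emph{non-crossing} if it has no subsequence $x,y,x,y$ with $x\ne y$. We write $\rev{C}$ for the word $C$ read backwards. Given a factorization of a word into five possibly empty factors, we consider two \emph{moves}:
\[
  \text{the \emph{reversal}}\quad ABCDE\to AB\rev{C}DE,
  \qquad
  \text{the \emph{interchange}}\quad ABCDE\to ADCBE.
\]
Either move can leave the word unchanged. A word is \emph{$(i,j)$-sortable} if it can be made non-crossing by $i$ reversals followed by $j$ interchanges.

\begin{property}\label{pr:insert}
  If $x$ is a new letter, then inserting $xx$ anywhere in an $(i,j)$-sortable word gives an $(i,j)$-sortable word.
\end{property}

Indeed, we can apply the same moves, each time keeping $xx$ inside one factor. The result is a non-crossing word with $xx$ inserted, which is still non-crossing.

\paragraph{Layouts.}

Each edge of a graph consists of two \emph{half-edges}, one at each end. A \emph{layout} is a linear ordering of all the half-edges. Replacing each half-edge by its vertex gives the \emph{vertex word} of the layout, and replacing it by its edge gives the \emph{edge word}. A \emph{$(c,h)$-layout} is a layout whose vertex word is non-crossing and whose edge word is $(c,h)$-sortable.

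\section{Main results}
\label{sec:main}

Let $k\ge2$ and $r=c+h$, so that $r\ge1$. Draw on the sphere the grid with $5k$ columns and $(r+1)k$ rows. Group the columns into five \emph{lanes} of $k$ consecutive columns. Group the rows into \emph{layers} $L_0,\dots,L_r$ of $k$ consecutive rows, from top to bottom. The $5k$ vertical edges between $L_{i-1}$ and $L_i$ form the $i$th \emph{junction}. The graph $\sU_k$ is obtained by modifying each junction as follows (see Figure~\ref{fig:U}).
\begin{itemize}
  \item If $i\le c$, slit the sphere horizontally across the $k$ edges of lane~3, and glue the upper lip to the lower lip with left and right exchanged. This identifies antipodal points of a hole, so it adds a cross-cap. The edges of lane~3 now reach $L_i$ in reverse order.
  \item If $i>c$, make one slit across lane~2 and one across lane~4, and glue the upper lip of each to the lower lip of the other by a translation. This adds a handle. The edges that leave $L_{i-1}$ in lane~2 now reach $L_i$ in lane~4, in the same order, and vice versa.
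\end{itemize}

\begin{figure}[htb]
  \centering
  \begin{tikzpicture}[scale=0.38]
    \foreach \i in {0,1,2}{
      \foreach \y in {0,1,2}{\draw (1,-5*\i-\y) -- (15,-5*\i-\y);}
      \foreach \x in {1,...,15}{
        \draw (\x,-5*\i) -- (\x,-5*\i-2);
        \foreach \y in {0,1,2}{\fill (\x,-5*\i-\y) circle (0.11);}
      }
      \node at (-0.5,-5*\i-1) {$L_{\i}$};
    }
    \foreach \x in {1,2,3,4,5,6,10,11,12,13,14,15}{\draw[gray] (\x,-2) -- (\x,-5);}
    \foreach \x in {7,8,9}{\draw[red,thick] (\x,-2) -- (16-\x,-5);}
    \foreach \x in {1,2,3,7,8,9,13,14,15}{\draw[gray] (\x,-7) -- (\x,-10);}
    \foreach \x in {4,5,6}{
      \draw[blue,thick] (\x,-7) -- (\x+6,-10);
      \draw[blue,thick] (\x+6,-7) -- (\x,-10);
    }
    \node[right,red] at (15.5,-3.5) {cross-cap: a reversal};
    \node[right,blue] at (15.5,-8.5) {handle: an interchange};
  \end{tikzpicture}
  \caption{The graph $\sU_3$ for $c=h=1$. The crossings disappear on $\Sigma$.}
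  \label{fig:U}
\end{figure}

We have added $c$ cross-caps and $h$ handles to the sphere, which gives:

\begin{proposition}\label{prop:U}
  The graph $\sU_k$ is embedded on $\Sigma$ and has $5(c+h+1)k^2$ vertices.
\end{proposition}

Universality follows from the next two lemmas.

\begin{lemma}\label{lem:layout}
  Every simple $n$-vertex graph embeddable on $\Sigma$ is a minor of a graph that has no isolated vertex, at most $15(n+g)$ edges, and a $(c,h)$-layout.
\end{lemma}

\begin{lemma}\label{lem:route}
  Every graph that has no isolated vertex, at most $k/2$ edges, and a $(c,h)$-layout is a minor of $\sU_k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Take $k=30(n+g)$. By Lemmas~\ref{lem:layout} and~\ref{lem:route}, every $n$-vertex graph embeddable on $\Sigma$ is a minor of $\sU_k$. By Proposition~\ref{prop:U}, $\sU_k$ is embedded on $\Sigma$ and has $O(g(n+g)^2)$ vertices.
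\end{proof}

\paragraph{The size of the universal graph.}

Since $c+h\le g/2+1$, the number of vertices is at most $2250(g+4)(n+g)^2$. If $\Sigma$ is orientable, the proof of Lemma~\ref{lem:layout} gives at most $3(n+g)$ edges. Then $k=6(n+g)$ suffices, and there are $90(g+2)(n+g)^2$ vertices.

\section{Proofs of the lemmas}
\label{sec:proofs}

\subsection{Cutting along arcs and curves}

An \emph{arc system} is a finite family of disjoint arcs in a compact connected surface $S$ with exactly one boundary circle. Its \emph{word} is obtained by walking once around the boundary, from a fixed base point and in a fixed direction, and writing down the name of an arc at each of its two ends.

Consider the two sides of an arc. The arc is \emph{untwisted} if each side runs from just before one end to just after the other end. Cutting along such an arc leaves two boundary circles. Otherwise the arc is \emph{twisted}: one side joins the points just before the two ends, and the other joins the points just after them. An arc is untwisted exactly when an orientation of a collar of the boundary extends over a thin band along the arc. In particular, no arc is twisted if $S$ is orientable.

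\begin{claim}\label{cl:cut}
  Consider an arc system with word $w$.
  \begin{enumerate}[label=(\roman*),noitemsep]
    \item Cutting along a twisted arc $x$ leaves an arc system of Euler genus one less. Its word, with $xx$ suitably inserted, is obtained from $w$ by one reversal.
    \item Cutting along two untwisted arcs $x,y$ that alternate in $w$ leaves an arc system of Euler genus two less. Its word, with $xx$ and $yy$ suitably inserted, is obtained from $w$ by one interchange.
  \end{enumerate}
\end{claim}

\begin{proof}
  We follow the boundary of the cut surface from the base point.

  (i) Write $w=AxBxC$. We read $A$, follow one side of $x$ to the end of $B$, read $B$ backwards, follow the other side of $x$, and read $C$. So the new word is $A\rev{B}C$. The reversal is
  \[
    Ax\,[Bx]\,C\ \to\ A\,xx\,\rev{B}C.
  \]

  (ii) Write $w=AxByCxDyE$. We read $A$, follow $x$, read $D$, follow $y$, read $C$, follow the other side of $x$, read $B$, follow the other side of $y$, and read $E$. So the new word is $ADCBE$. The interchange is
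  \[
    Ax\,[B]\,yC\,[xDy]\,E\ \to\ A\,xx\,D\,yy\,CBE.
  \]

  In both cases the walk covers the whole boundary, which is therefore one circle. Every component of the cut surface has a nonempty boundary, so this surface is connected. Its Euler genus is $1-\chi$, and each arc that was cut has increased $\chi$ by one.
\end{proof}

\begin{claim}\label{cl:sort}
  The word of an arc system in an orientable surface of Euler genus $2j$ is $(0,j)$-sortable.
\end{claim}

\begin{proof}
  We use induction on $j$. If the word is non-crossing, there is nothing to do. Otherwise two arcs alternate, and both are untwisted. By Claim~\ref{cl:cut}(ii), cutting along them leaves an arc system in an orientable surface of Euler genus $2j-2$. In particular $j\ge1$, and by induction the new word is $(0,j-1)$-sortable. Claim~\ref{cl:cut}(ii) and Property~\ref{pr:insert} show that the original word is $(0,j)$-sortable.
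\end{proof}

The next claim is needed only for non-orientable surfaces. A simple closed curve $\gamma$ is \emph{orienting} if $\Sigma\setminus\gamma$ has an orientation that flips whenever one crosses $\gamma$.

\begin{claim}[cf.~\cite{MSTW16,FHdM24}]\label{cl:orient}
  If $G$ is embedded on a non-orientable surface $\Sigma$, then some orienting curve avoids the vertices of $G$ and meets each edge at most twice.
\end{claim}

\begin{proof}
  View $\Sigma$ as a sphere with $g$ round holes centered on the equator, with antipodal points identified on the boundary of each hole. The $g$ pieces of the equator join into one simple closed curve. Give the northern hemisphere the usual orientation and the southern one the opposite orientation. This is consistent at the cross-caps, since passing through one both reverses the usual orientation and changes the hemisphere. So orienting curves exist.

  Among the orienting curves that avoid the vertices and are transversal to the edges, let $\gamma$ have the fewest crossings with $G$. Suppose that some edge is crossed at least three times. Take a thin rectangle $R$ around a piece of this edge containing three consecutive crossings. We picture the edge as horizontal, and $\gamma\cap R$ as three vertical segments $p_1q_1$, $p_2q_2$, $p_3q_3$ from left to right, with the $p_i$ on top.

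  Deleting these segments breaks $\gamma$ into three paths. The path ending at $p_2$ has only one other end, so $p_1$ or $p_3$ lies on a different path. Join $p_2$ to such a point inside $R$, above the edge. Two paths remain. For the same reason, we can join $q_2$, below the edge, to one of $q_1,q_3$ that lies on the other path. One path remains, with one end in $\{p_1,p_3\}$ and one in $\{q_1,q_3\}$. Join these ends inside $R$, avoiding the two previous connections and crossing the edge once.

  We obtain a simple closed curve with fewer crossings. The three connections are disjoint chords of the disc $R$, so the regions between them can be oriented to flip across each chord. Along the boundary of $R$, this orientation flips at the same six points as the old one. After reversing it if necessary, it therefore matches the old orientation outside $R$. So the new curve is orienting, a contradiction.
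\end{proof}

\subsection{Proof of Lemma~\ref{lem:layout}}

Let $G$ be a simple $n$-vertex graph embedded on $\Sigma$, with $e$ edges and $f$ faces.

\paragraph{The graph $H$.}

If $f\ge2$, the boundary of each face contains a cycle, hence at least three edges. So $f\le1+2e/3$ in all cases. As long as some face is not a disc, add to $G$ an edge that lies in this face and does not separate it. Such an edge, possibly a loop or a parallel edge, can be drawn between two boundary walks of the face or, if there is only one, through a handle or a cross-cap. Each addition increases $e$ and preserves $f$, so
\[
  2-g\ \le\ n-e+f\ \le\ n+1-e/3
\]
holds throughout. The process therefore stops, with $e<3(n+g)$. All faces are now discs. Hence $G$ is connected, and it has an edge because $g\ge1$.

If $\Sigma$ is orientable, let $H=G$ and let $T$ be any spanning tree of $H$.

If $\Sigma$ is non-orientable, then $G$ has no orientable neighborhood, since an orientation would extend over the faces. So the curve $\gamma$ given by Claim~\ref{cl:orient} meets $G$. Let $H=G\cup\gamma$, with a new vertex at each of the at most $2e$ common points. Then $H$ is connected and has at most $3e+2e$ edges. Choose an edge $o$ of the cycle $\gamma$, and extend the path $\gamma-o$ to a spanning tree $T$ of $H$.

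In both cases $H$ contains a subdivision of the original graph, has no isolated vertex, and has at most $15(n+g)$ edges.

\paragraph{The layout.}

A thin closed neighborhood $\Delta$ of $T$ is a disc. Let $S$ be the surface obtained from $\Sigma$ by removing the interior of $\Delta$. Each edge outside $T$ meets $S$ in one arc. Redraw each edge of $T$ with a small detour in its middle, which leaves $\Delta$ and returns at once. Now every edge of $H$ meets $S$ in exactly one arc, which we name after the edge, and $H\cap\Delta$ consists of disjoint stars, one for each vertex.

Each half-edge thus gives one point on the boundary of $\Delta$. The order of these points, from any base point, is our layout. Its vertex word is non-crossing, because the stars are disjoint and lie in a disc. Its edge word $w$ is the word of the arc system in $S$.

\paragraph{Sorting the edge word.}

If $c=0$, then $w$ is $(0,h)$-sortable by Claim~\ref{cl:sort}. So let $c\in\{1,2\}$. The curve $\gamma$, as drawn before the detours, lies in $\Delta\cup o$. Hence $S$ becomes orientable when it is cut along the arc $o$.

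If $c=1$, let $S'=S$. If $c=2$, note that some arc $x$ is twisted: otherwise $\Delta$ together with thin bands along the arcs would be an orientable neighborhood of $H$, and so of $G$. Let $S'$ be $S$ cut along $x$. By Claim~\ref{cl:cut}(i) its Euler genus is $2h+1$. As this is odd, $S'$ is non-orientable, so $x\ne o$.

In both cases $S'$ has one boundary circle and Euler genus $2h+1$, and cutting it along $o$ gives an orientable surface $S''$. Since $\chi(S'')=1-2h$ is odd, $S''$ cannot have two boundary circles. So $o$ is twisted in $S'$.

We have thus passed from $S$ to an orientable surface $S''$ of Euler genus $2h$ by $c$ successive cuts along twisted arcs. The word of the arcs remaining in $S''$ is $(0,h)$-sortable by Claim~\ref{cl:sort}. Applying Claim~\ref{cl:cut}(i) and Property~\ref{pr:insert} once for each cut shows that $w$ is $(c,h)$-sortable.
\qed

\subsection{Proof of Lemma~\ref{lem:route}}

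We use two facts about a single layer, which is a plane grid with $k$ rows.

\begin{claim}\label{cl:shift}
  Choose $\ell\le k$ vertices in the top row of a layer and $\ell$ vertices in its bottom row. Then the layer contains $\ell$ disjoint paths that match the two sets in left-to-right order.
\end{claim}

\begin{proof}
  A set of fewer than $\ell$ vertices misses some row, the column of some chosen top vertex, and the column of some chosen bottom vertex. So it does not separate the two sets, and Menger's Theorem gives $\ell$ disjoint paths between them. They preserve the order by planarity.
\end{proof}

\begin{claim}\label{cl:comb}
  Write a non-crossing word of length $\ell\le k$, from left to right, on any $\ell$ vertices $t_1,\dots,t_\ell$ of the top row of a layer. Then the layer contains disjoint trees, one for each letter, such that each tree contains the vertices carrying its letter. The same holds for the bottom row.
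\end{claim}

\begin{proof}
  Number the rows $0,\dots,k-1$, starting from the given one. Suppose that a letter occurs first at $t_a$ and last at $t_b$. Its tree is a comb: the part of row $b-a$ between the columns of $t_a$ and $t_b$, together with the vertical path from each occurrence of the letter to that row.

  Take two letters. As the word is non-crossing, either all occurrences of one precede all occurrences of the other, or all occurrences of one lie between two consecutive occurrences of the other. In the first case the two combs share no column. In the second case the inner comb lies strictly between two consecutive teeth of the outer comb, and is strictly shallower. So the combs are disjoint.
\end{proof}

Let $H$ be as in Lemma~\ref{lem:route}, and let $\pi_0$ be its $(c,h)$-layout, a sequence of at most $k$ half-edges. Apply the $r$ moves that sort the edge word to the half-edges themselves. This gives layouts $\pi_1,\dots,\pi_r$, and the edge word of $\pi_r$ is non-crossing.

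For $1\le i\le r$, let $\pi_{i-1}=ABCDE$ be the factorization used by the $i$th move. Place the half-edges on distinct vertices of the bottom row of $L_{i-1}$, in the order $\pi_{i-1}$, with one factor in each of the five lanes. They fit because each lane has $k$ columns. By the construction of $\sU_k$, the edges of the $i$th junction carry them to the top row of $L_i$ in the order $\pi_i$.

For $0<i<r$, the half-edges now appear in the same order $\pi_i$ on the top and bottom rows of $L_i$, and we connect the two placements by Claim~\ref{cl:shift}. Altogether we obtain disjoint paths, one for each half-edge. They start on the bottom row of $L_0$ in the order $\pi_0$, end on the top row of $L_r$ in the order $\pi_r$, and otherwise avoid $L_0$ and $L_r$.

Apply Claim~\ref{cl:comb} in $L_0$ to the vertex word of $\pi_0$, and in $L_r$ to the edge word of $\pi_r$. This gives a tree for each vertex of $H$, since none is isolated, and a tree for each edge. The path of each half-edge joins the tree of its vertex to the tree of its edge. Contracting every tree in the union of these trees and paths leaves a subdivision of $H$. Hence $H$ is a minor of~$\sU_k$.
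\qed

\section{Conclusion}

A grid with one junction for each handle and each cross-cap is minor-universal for the $n$-vertex graphs on its surface, with $O(g(n+g)^2)$ vertices. Gavoille and Hilaire left open whether their bound is tight in $g$ and in $n$. Theorem~\ref{th:main} shows that it is not tight in $g$, and says nothing new about $n$. The remaining factor $g$ comes from spending a full layer on every move, and we do not know whether $O((n+g)^2)$ vertices are enough.

\begin{thebibliography}{MSTW16}

\bibitem[Bra21]{Brahana21}
H.~R. Brahana.
Systems of circuits on two-dimensional manifolds.
\emph{Annals of Mathematics}, 23:144--168, 1921.

\bibitem[Chr96]{Christie96}
D.~A. Christie.
Sorting permutations by block-interchanges.
\emph{Information Processing Letters}, 60:165--169, 1996.

\bibitem[FHdM24]{FHdM24}
N.~Fuladi, A.~Hubard, and A.~de~Mesmay.
Short topological decompositions of non-orientable surfaces.
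\emph{Discrete \& Computational Geometry}, 2024. arXiv:2203.06659.

\bibitem[GH23]{GH23}
C.~Gavoille and C.~Hilaire.
Minor-universal graph for graphs on surfaces.
arXiv:2305.06673, 2023.

\bibitem[GSW25]{GSW25}
M.~Gorsky, M.~T. Seweryn, and S.~Wiederrecht.
Polynomial bounds for the Graph Minor Structure Theorem.
In \emph{FOCS}, 2025. arXiv:2504.02532.

\bibitem[HP99]{HP99}
S.~Hannenhalli and P.~A. Pevzner.
Transforming cabbage into turnip: polynomial algorithm for sorting signed permutations by reversals.
\emph{Journal of the ACM}, 46:1--27, 1999.

\bibitem[HR14]{HR14}
F.~W.~D. Huang and C.~M. Reidys.
A topological framework for signed permutations.
arXiv:1410.4706, 2014.

\bibitem[Lic62]{Lickorish62}
W.~B.~R. Lickorish.
A representation of orientable combinatorial 3-manifolds.
\emph{Annals of Mathematics}, 76:531--540, 1962.

\bibitem[LPVV01]{LPVV01}
F.~Lazarus, M.~Pocchiola, G.~Vegter, and A.~Verroust.
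Computing a canonical polygonal schema of an orientable triangulated surface.
In \emph{Symposium on Computational Geometry}, pages 80--89, 2001.

\bibitem[MSTW16]{MSTW16}
J.~Matou\v{s}ek, E.~Sedgwick, M.~Tancer, and U.~Wagner.
Untangling two systems of noncrossing curves.
\emph{Israel Journal of Mathematics}, 212:37--79, 2016. arXiv:1302.6475.

\bibitem[MT01]{MT01}
B.~Mohar and C.~Thomassen.
\emph{Graphs on Surfaces}.
Johns Hopkins University Press, 2001.

\bibitem[RST94]{RST94}
N.~Robertson, P.~Seymour, and R.~Thomas.
Quickly excluding a planar graph.
\emph{Journal of Combinatorial Theory, Series B}, 62:323--348, 1994.

\bibitem[TW26]{TW26}
D.~M. Thilikos and S.~Wiederrecht.
Excluding surfaces as minors in graphs.
arXiv:2601.19230, 2026.

\bibitem[VY90]{VY90}
G.~Vegter and C.~K. Yap.
Computational complexity of combinatorial surfaces.
In \emph{Symposium on Computational Geometry}, pages 102--111, 1990.

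\end{thebibliography}

\end{document}
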